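# FSZ groups that are not FSZ⁺: the least order, all primes, and the Sylow subgroups of symmetric groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keilberg constructed, for each prime $p\ge5$, an FSZ group of order $p^{(p+1)^2}$ that is not FSZ⁺. We show that the least order of such a $p$-group is exactly $p^{p+3}$. We also construct examples for $p=2$ and $p=3$, where the existence of any non-FSZ $p$-group was open. More generally, an FSZ group that is not $FSZ_m^+$ exists if and only if $m\notin\{1,2,3,4,6\}$. Finally, all Sylow subgroups of symmetric groups are FSZ, but for each prime they fail to be FSZ⁺ in all large degrees.

## 1. Introduction

All groups are finite. For $u,g\in G$ and $m\ge1$ put
$$G_m(u,g)=\{a\in G: a^m=(au)^m=g\}.$$
The group $G$ is $FSZ_m$ if $|G_m(u,g)|=|G_m(u,g^n)|$ for all $u,g\in G$ and all integers $n$ coprime to $|G|$. Equivalently, all $m$-th Frobenius–Schur indicators of the Drinfeld double of $G$ are integers [IMM]. The group is $FSZ_m^+$ if the centralizer of every element is $FSZ_m$. It is FSZ, respectively FSZ⁺, if the corresponding property holds for all $m$.

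### Previous results

Iovanov, Mason and Montgomery [IMM] introduced these notions. They proved that every group is $FSZ_m^+$ for $m\in\{1,2,3,4,6\}$, and found non-FSZ groups of order $5^6$. They knew no FSZ group that is not FSZ⁺. To my knowledge, the best results on the questions treated here are the following, all due to Keilberg.

* For $p\ge5$ there is an FSZ group of order $p^{(p+1)^2}$ that is not $FSZ_p^+$ [K2, Theorem 5.4]. This group is $FSZ^+_{p^j}$ for all $j>1$.
* The Sylow $p$-subgroup of $S_{p^3}$ is FSZ, and that of $S_{p^j}$ is $FSZ_{p^{j-1}}$ [K2, Theorems 5.5 and 4.6]. Whether all Sylow subgroups of symmetric groups are FSZ is left open there.
* Non-$FSZ_{p^j}$ $p$-groups exist for all $p\ge5$ and $j\ge1$ [K1]. The existence of non-FSZ 2-groups and 3-groups is stated as open in [K2] and [K3].

### New results

**Theorem A.**

1. Let $p\ge5$ be prime. An FSZ group of order $p^k$ that is not FSZ⁺ exists if and only if $k\ge p+3$.
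2. There are FSZ groups of orders $2^{34}$ and $3^{24}$ that are not FSZ⁺. There are non-FSZ groups of orders $2^{28}$ and $3^{20}$.

All these groups can be taken metabelian.

**Theorem B.** Let $p$ be any prime and let $P$ be a Sylow $p$-subgroup of $S_N$.

1. $P$ is FSZ.
2. Put $s=3$ if $p=2$, $s=2$ if $p=3$, and $s=1$ if $p\ge5$. If $j\ge s$ and $N\ge p^{j+2s+1}$, then $P$ is not $FSZ^+_{p^j}$.
3. If $p\ge5$, then $P$ is FSZ⁺ if and only if $N<p^4$.

**Theorem C.** An FSZ group that is not $FSZ_m^+$ exists if and only if $m\notin\{1,2,3,4,6\}$.

For $p=5$, Theorem A lowers the order from $5^{36}$ to the optimal $5^8$. For $p=2,3$, I do not claim that the orders in Theorem A or the degrees in Theorem B are optimal. No proof uses a computer.

## 2. Preliminaries

We use the following known facts.

**(F1)** $|G_m(u,g)|=|G_m(u,g^{-1})|$, by the map $a\mapsto(au)^{-1}$ [IMM, §2].

**(F2)** If $\gcd(m,o(a^m))\in\{1,2,3,4,6\}$ for every $a\in G$, then $G$ is $FSZ_m^+$ [IMM, Theorem 5.2]. Here $o(\cdot)$ denotes order.

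**(F3)** A direct product is $FSZ_m$ if and only if every factor is [IMM, §4]. The same therefore holds for $FSZ_m^+$.

**(F4)** A $p$-group of nilpotency class less than $p$ is regular, and hence FSZ [IMM, Example 4.3].

For $g\in G$ and a character $\chi$ of $C_G(g)$, put
$$\varphi_m(g,\chi)=\sum_{a\in G,\ a^m=g}\chi(a).$$
This makes sense because every root of $g$ centralizes $g$.

**(F5)** (Schauenburg's criterion [S, Theorem 8.4], in the form stated in [K3, §2].) $G$ is $FSZ_m$ if and only if $|\varphi_m(g,\chi)|^2\in\mathbb Q$ for all $g\in G$ and all $\chi\in\operatorname{Irr}C_G(g)$.

If $G$ is a $p$-group and $m=p^jm'$ with $p\nmid m'$, then $G_m(u,g^{m'})=G_{p^j}(u,g)$. This gives:

**(F6)** A $p$-group is $FSZ_m$ if and only if it is $FSZ_{p^j}$, where $p^j$ is the $p$-part of $m$. The same holds for $FSZ^+_m$.

**Lemma 2.1.** Suppose that for every $m$-th power $g\in G$ and every $n$ coprime to $|G|$ there is $w\in G$ such that
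$$w^mg\in\{g^n,g^{-n}\}\qquad\text{and}\qquad (wa)^m=w^ma^m\ \text{ for all }a\in G.$$
Then $G$ is $FSZ_m$.

*Proof.* The map $a\mapsto wa$ injects $G_m(u,g)$ into $G_m(u,w^mg)$. By (F1), $|G_m(u,g)|\le|G_m(u,g^n)|$. This inequality is trivial when $g$ is not an $m$-th power, so it holds for all $g$. Applying it to $g^n$ and an inverse of $n$ modulo $|G|$ gives equality. ∎

## 3. Metabelian examples

Throughout this section, $r$ is $8$, $9$, $12$, or a prime at least $5$. Thus every proper divisor of $r$ lies in $\{1,2,3,4,6\}$. Put
$$(c,\ell)=\begin{cases}(2,\ r)&\text{if $r$ is odd},\\(-1,\ 2r)&\text{if $r$ is even}.\end{cases}$$
Then $c$ is coprime to $r$, and $(1-c)r=\pm\ell$.

We first construct a non-$FSZ_r$ group $H$. For prime $r$ it is modelled on Keilberg's group $S(p,1)$ from [K1]. We then make $H$ a direct factor of a centralizer in an FSZ group.

### 3.1. The group $H$

Let $\Lambda=\mathbb Z[\beta]/(\beta^r-1)$. Let $\varepsilon:\Lambda\to\mathbb Z$ be the augmentation $\beta\mapsto1$, with kernel $I$. Put
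$$\nu=1+\beta+\dots+\beta^{r-1},\qquad J=rI+\mathbb Z(\nu-cr),\qquad A=\Lambda/J.$$
The subgroup $J$ is an ideal, because $(\beta-1)(\nu-cr)=-cr(\beta-1)\in rI$.

Since $\varepsilon(\nu-cr)=\pm\ell$, we have $J\cap I=rI$ and $\varepsilon(J)=\ell\mathbb Z$. So $\varepsilon$ induces a surjection $\kappa:A\to\mathbb Z/\ell$ whose kernel is isomorphic to $I/rI$ and has order $r^{r-1}$.

Let $z\in A$ be the image of the integer $r$. It is fixed by $\beta$. We claim that $z$ has order $\ell$. First, $\ell z=0$ because
$$(1-c)r^2=r(\nu-cr)-r(\nu-r)\in J.$$
Conversely, suppose $kr=j(\nu-cr)+r\iota$ with $k,j\in\mathbb Z$ and $\iota\in I$. Reduction modulo $r$ gives $r\mid j$. Applying $\varepsilon$ then gives $k=(1-c)j\in\ell\mathbb Z$, which proves the claim.

The defining relations give
$$rq=\kappa(q)z,\qquad \nu q=c\,\kappa(q)z\qquad(q\in A).\tag{1}$$

Define $H=A\rtimes\mathbb Z/r$, with product $(q,t)(q',t')=(q+\beta^tq',\,t+t')$. It is metabelian of order $\ell r^r$. We identify $z$ with the central element $(z,0)$, so that $z^n=(nz,0)$. Writing $d=\gcd(t,r)$, we have
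$$(q,t)^r=(\nu_tq,0),\qquad \nu_t=\sum_{i=0}^{r-1}\beta^{it}=d\sum_{i=0}^{r/d-1}\beta^{id}.\tag{2}$$

**Lemma 3.1.** For each $h\in H$ there is a proper divisor $e$ of $r$ such that $h^{re}\in\langle z^e\rangle$.

*Proof.* Write $h=(q,t)$ and $d=\gcd(t,r)$. If $d=1$, take $e=1$ and use (1). If $d>1$, take $e=r/d$. Then (1) and (2) give
$$e\,\nu_tq=r\sum_{i=0}^{e-1}\beta^{id}q=e\,\kappa(q)z.\qquad∎$$

By a *primary factor* of $r$ we mean a prime power $Q>1$ with $Q\mid r$ and $\gcd(Q,r/Q)=1$.

**Lemma 3.2.** Let $n$ be coprime to $r$, and let $q\in\Lambda$ satisfy $\nu_tq-nr\in J$. Then $\varepsilon(q)=n+(1-c)j$ for an integer $j$. Moreover, for each primary factor $Q$ of $r$, one of the following holds:

* $t\equiv0$ and $j\equiv0\pmod Q$;
* $t$ is coprime to $Q$, and $cj\equiv n\pmod Q$.

*Proof.* Write $\nu_tq-nr=j(\nu-cr)+r\iota$ with $j\in\mathbb Z$ and $\iota\in I$. Applying $\varepsilon$ gives $\varepsilon(q)=n+(1-c)j$.

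Let $d=\gcd(t,r)$. For $0\le k<d$, let $q_k$ be the sum of the coefficients of $q$ at the exponents congruent to $k$ modulo $d$. Comparing coefficients of $\beta^k$ gives $dq_k\equiv j\pmod r$. Hence $d\mid j$ and $q_k\equiv j/d\pmod{r/d}$. Summing over $k$ gives $\varepsilon(q)\equiv j\pmod{r/d}$. Therefore
$$j\equiv0\pmod d,\qquad cj\equiv n\pmod{r/d}.$$
A prime dividing both $d$ and $r/d$ would divide $n$, which is impossible. So each primary factor divides $d$ or $r/d$, and these are the two stated alternatives. ∎

**Proposition 3.3.** $H$ is not $FSZ_r$.

*Proof.* Let $u=(1-c,\,1)\in H$. Then $(q,t)u=(q',t+1)$, where $q'=q+(1-c)\beta^t$.

If $t=0$ and $\kappa(q)=c$, then $\kappa(q')=1$. By (1) and (2), both $(q,0)$ and $(q',1)$ then have $r$-th power $z^c$. Hence
$$|H_r(u,z^c)|\ge r^{r-1}.$$
Since $r$ and $|H|$ have the same prime divisors, it suffices to find $n$ coprime to $r$ with $|H_r(u,z^n)|<r^{r-1}$.

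Let $n$ be coprime to $r$ and let $(q,t)\in H_r(u,z^n)$. Lift $q$ to $\Lambda$, and apply Lemma 3.2 to $(q,t)$ and to $(q',t+1)$. Since $\varepsilon(q')=\varepsilon(q)+1-c$, the resulting integers are $j$ and $j+1$.

Let $Q$ be a primary factor. If $t$ and $t+1$ were both coprime to $Q$, we would have $cj\equiv c(j+1)\pmod Q$, which is false. So one of them is divisible by $Q$, and Lemma 3.2 gives
$$(t,j,n)\equiv(0,0,c)\quad\text{or}\quad(t,j,n)\equiv(-1,-1,-c)\pmod Q.\tag{3}$$

Suppose $r$ is a prime power. There are at least four units modulo $r$, so we can choose a unit $n\not\equiv\pm c\pmod r$. Then $H_r(u,z^n)$ is empty by (3).

Suppose $r=12$, so that $c=-1$. Choose $n=5$. Then (3) forces the first alternative modulo $3$ and the second modulo $4$. Hence $t\equiv j\equiv3\pmod{12}$ and $\kappa(q)=5+2j\equiv11\pmod{24}$. So every solution has $t=3$, with $q$ in one fixed coset of $\ker\kappa$.

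The solutions do not fill this coset. Indeed,
$$\nu_3(\beta-1)=3(1+\beta^3+\beta^6+\beta^9)(\beta-1)$$
lies in $I$ but not in $12I=J\cap I$. So $q$ and $q+\beta-1$ cannot both be solutions. Thus $|H_r(u,z^5)|<r^{r-1}$. ∎

### 3.2. The group $G(r)$

Let
$$M=\langle x,y\mid y^{r\ell}=x^r=1,\ x^{-1}yx=y^{1+\ell}\rangle.$$
Since $r\mid\ell$, we have $(1+\ell)^r\equiv1\pmod{r\ell}$. So $M=\langle y\rangle\rtimes\langle x\rangle$ has order $r^2\ell$. The following are immediate from the presentation:

* $y^r$ is central of order $\ell$, and $M/\langle y^r\rangle\cong C_r\times C_r$;
* $M'=\langle y^\ell\rangle$ is central of order $r$;
* $C_M(x)=\langle y^r\rangle\times\langle x\rangle$.

Let $G(r)$ be the central product
$$G(r)=(H\times M)/\langle(z,y^{-r})\rangle.$$
It contains commuting copies of $H$ and $M$ that meet in $\langle z\rangle$, and $y^r=z$. It is metabelian of order $\ell r^{r+2}$.

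**Theorem 3.4.** $G(r)$ is FSZ but not $FSZ_r^+$.

*Proof.* Write $G=G(r)$. We have $C_G(x)=H\,C_M(x)=H\times\langle x\rangle$. This group is not $FSZ_r$, by Proposition 3.3 and (F3).

It remains to show that $G$ is $FSZ_m$ for every $m$. All $r$-th powers in $M$ lie in $\langle z\rangle$, so Lemma 3.1 extends to $G$:
$$\text{for each }a\in G\text{ there is a proper divisor $e$ of $r$ with }a^{re}\in\langle z^e\rangle.\tag{4}$$
Raising to the power $\ell/e$ gives $a^{r\ell}=1$. In particular $o(a)\mid2r^2$.

*Case 1: $r\nmid m$.* For $a\in G$ put $\delta=\gcd(m,o(a^m))$. Then $\delta$ divides both $\gcd(m,o(a))$ and $o(a^m)$, whose product is $o(a)$. So $\delta^2\mid2r^2$, and therefore $\delta\mid r$. Since $\delta\mid m$, we have $\delta\ne r$. Thus $\delta\in\{1,2,3,4,6\}$, and (F2) applies.

*Case 2: $r\mid m$.* For every $a\in G$, the commutator $[a,y]$ lies in $M'$, so it is central of order dividing $r$. Hence, for all $k\in\mathbb Z$,
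$$(y^{2k}a)^m=y^{2km}a^m[a,y]^{km(m-1)}=y^{2km}a^m.\tag{5}$$

Now let $g=a^m$, let $e$ be as in (4), and let $n$ be coprime to $|G|$. Since $e\in\{1,2,3,4,6\}$, we have $n\equiv\pm1\pmod e$. So there is an odd integer $n'\equiv\pm n\pmod{|G|}$ with $n'\equiv1\pmod e$. (If $|G|$ is odd, add $|G|$ when necessary.) By (4),
$$a^{r(n'-1)}\in\langle z^{n'-1}\rangle\subseteq\langle z^2\rangle.$$
Write $a^{r(n'-1)}=y^{2kr}$. Raising to the power $m/r$ gives $g^{n'-1}=y^{2km}$. So $w=y^{2k}$ satisfies $w^mg=g^{n'}=g^{\pm n}$. By (5) and Lemma 2.1, $G$ is $FSZ_m$. ∎

### 3.3. Proof of Theorem A

For $r=8$ and $r=9$, the group $H$ has order $2^{28}$ and $3^{20}$ respectively, and $G(r)$ has order $2^{34}$ and $3^{24}$. This proves part 2.

Let $p\ge5$. The group $G(p)$ has order $p^{p+3}$. By (F3), $G(p)\times C_p^{\,k-p-3}$ is FSZ but not FSZ⁺ for every $k\ge p+3$.

Conversely, let $G$ be an FSZ $p$-group with a non-FSZ centralizer $C=C_G(x)$. Then $C\ne G$, so $|G:C|\ge p$ and $x\notin Z(G)$. Since $Z(C)$ contains both $Z(G)$ and $x$, we have $|Z(C)|\ge p^2$.

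By (F4), $C$ has class at least $p$, so $C/Z(C)$ has class at least $p-1$. A $p$-group of class $k\ge2$ has order at least $p^{k+1}$, so $|C:Z(C)|\ge p^p$. Therefore
$$|G|=|G:C|\,|C:Z(C)|\,|Z(C)|\ge p^{p+3}.\qquad∎$$

## 4. Sylow subgroups of symmetric groups are FSZ

Fix any prime $p$. Put $P_0=1$ and $P_k=P_{k-1}\wr C_p$. If $N=\sum N_kp^k$ in base $p$, then a Sylow $p$-subgroup of $S_N$ is isomorphic to $\prod_kP_k^{N_k}$.

For $x\in Z(E)$, let $E[x^{1/r}]$ be the group obtained from $E$ by adjoining a central element $y$ subject to $y^r=x$. It contains $E$ as a normal subgroup, with cyclic quotient of order $r$.

We need the standard description of centralizers in $D\wr C_p=D^p\rtimes\langle\sigma\rangle$; see [K2, Lemma 4.1].

**Lemma 4.1.** Every element of $D\wr C_p$ is conjugate to an element $g$ of one of the following types.

* **(a)** $g=(d_1,\dots,d_p)$, with the $d_i$ not all conjugate in $D$. Its centralizer is $\prod_iC_D(d_i)$.
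* **(b)** $g=(d,\dots,d)$. Its centralizer is $C_D(d)\wr C_p$.
* **(c)** $g=(d,1,\dots,1)\sigma^i$ with $p\nmid i$. Its centralizer is $C_D(d)[d^{1/p}]$, where $C_D(d)$ is embedded diagonally and $g$ is the adjoined root.

We strengthen the FSZ property to one that is inherited by wreath products.

**Definition.** A *root sequence* is a sequence $\theta_0,\theta_1,\dots$ of complex roots of unity with $\theta_j^p=\theta_{j-1}$ for $j\ge1$. A $p$-group $G$ is *coherent* if for every $g\in G$ and $\chi\in\operatorname{Irr}C_G(g)$ there is a root sequence such that
$$\varphi_{p^j}(g,\chi)\in\mathbb Q\,\theta_j\qquad\text{for all }j\ge0.$$

By (F5) and (F6), coherent groups are FSZ.

**Theorem 4.2.** Abelian $p$-groups are coherent. Direct products of coherent $p$-groups are coherent. If $D$ is a coherent $p$-group, then so is $D\wr C_p$.

*Proof.* *Abelian groups.* If $a^{p^j}=g$, then
$$\varphi_{p^j}(g,\chi)=\chi(a)\sum_{v^{p^j}=1}\chi(v)\in\mathbb Z\,\chi(a).$$
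For $g=1$, take all $\theta_j=1$. For $g\ne1$, write $g=a^{p^k}$ with $k$ maximal. Put $\theta_j=\chi(a^{p^{k-j}})$ for $j\le k$, and extend this to a root sequence in any way. This works because $\varphi_{p^j}(g,\chi)=0$ for $j>k$.

*Direct products.* Centralizers, their irreducible characters, and the sums $\varphi_{p^j}$ all factor over a direct product. The termwise product of root sequences is a root sequence.

*Wreath products.* We may assume that $g$ has one of the types in Lemma 4.1.

In type (a), all roots of $g$ lie in $\prod_iC_D(d_i)$, and the direct product argument applies.

In type (c), $g$ lies outside $D^p$ and so is not a $p$-th power. Thus $\varphi_{p^j}(g,\chi)=0$ for $j\ge1$. Also $\varphi_1(g,\chi)=\chi(g)$ is $\chi(1)$ times a root of unity $\theta_0$, since $g$ is central in its centralizer. Any root sequence starting with $\theta_0$ works.

In type (b), put $E=C_D(d)$. By Clifford theory, the irreducible characters $\chi$ of $E\wr C_p$ are of two kinds.

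A character of the first kind is induced from some $\psi_1\otimes\dots\otimes\psi_p\in\operatorname{Irr}(E^p)$. It vanishes off $E^p$, and on $E^p$ it is the sum of the $p$ cyclic shifts of that character. Hence
$$\varphi_{p^j}(g,\chi)=p\prod_{k=1}^p\varphi_{p^j}(d,\psi_k),$$
and the product of the root sequences for the pairs $(d,\psi_k)$ works.

A character of the second kind is given by some $\psi\in\operatorname{Irr}E$ and a linear character $\omega$ of $\langle\sigma\rangle$. Its values are
$$\chi(e_1,\dots,e_p)=\prod_k\psi(e_k),\qquad \chi\big((e_1,\dots,e_p)\sigma^i\big)=\omega(\sigma^i)\,\psi(\pi)\quad(p\nmid i).$$
Here $\pi$ is the product of the $e_k$ in the cyclic order determined by $\sigma^i$.

For $p\nmid i$, the $p$-th power of $(e_1,\dots,e_p)\sigma^i$ lies in $E^p$, and each of its coordinates is conjugate in $E$ to $\pi$. Since $d\in Z(E)$, for $j\ge1$ this element has $p^j$-th power $g$ exactly when $\pi^{p^{j-1}}=d$. For fixed $i$, each value of $\pi$ arises from $|E|^{p-1}$ tuples. Therefore
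$$\varphi_{p^j}(g,\chi)=\varphi_{p^j}(d,\psi)^p+|E|^{p-1}\Big(\sum_{i=1}^{p-1}\omega(\sigma^i)\Big)\varphi_{p^{j-1}}(d,\psi)\qquad(j\ge1).$$
The sum in parentheses is $p-1$ or $-1$.

Let $(\theta_j)$ be a root sequence for $(d,\psi)$. Since $\theta_j^p=\theta_{j-1}$, both terms on the right lie in $\mathbb Q\,\theta_j^p$. Also $\varphi_1(g,\chi)=\psi(d)^p\in\mathbb Q\,\theta_0^p$. So the root sequence $(\theta_j^p)$ works for $(g,\chi)$. ∎

By induction, every $P_k$ is coherent, and so is every direct product of these groups. This proves **Theorem B(1)**.

## 5. Centralizers in the Sylow subgroups

### 5.1. Proof of Theorem B(2)

Put $r=p^s$ and $m=p^j$. Then $r\mid m$, and $r$ is $8$, $9$, or a prime at least $5$. As in [K2], the failure will come from a centralizer of type (c).

**Step 1: a centralizer in $P_{j+2s+1}$.** Say that a pair $(E,x)$ *occurs in* $P_k$ if there are $x'\in P_k$ and an isomorphism $C_{P_k}(x')\to E$ sending $x'$ to $x$. If $(E,x)$ occurs in $P_k$, then by Lemma 4.1 both of the following occur in $P_{k+1}$:

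* $(E\wr C_p,\ (x,\dots,x))$, which we call a *wreath step*;
* $(E[x^{1/p}],\ y)$, with $y$ the adjoined root, which we call a *root step*.

Start from the trivial group and apply $j$ root steps. This gives $(C_m,\gamma)$ with $\gamma$ a generator. Then $s$ wreath steps give $(D,z)$, where
$$D=C_m^{\,r}\rtimes P_s,\qquad z=(\gamma,\dots,\gamma).$$
Here $P_s$ permutes the $r$ coordinates as a Sylow $p$-subgroup of $S_r$.

Apply one more wreath step and then $s$ root steps. We conclude that
$$K=(D\wr C_p)[x^{1/r}],\qquad x=(z,\dots,z),$$
is isomorphic to the centralizer of an element of $P_{j+2s+1}$. Let $y$ be the adjoined root, so $y^r=x$. We show that $K$ is not $FSZ_m$.

**Step 2: counting roots in $D$.** Let $w=z^{m/r}$, a central element of $D$ of order $r$. For $i\in\mathbb Z/r$ put
$$f(i)=|\{a\in D:a^m=w^i\}|.$$
Power maps with exponent prime to $p$ are bijections of $D$, so $f(i)$ depends only on $\gcd(i,r)$. We claim that
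$$f(1)>0\qquad\text{and}\qquad f(0)>f(r/p).\tag{6}$$

The group $P_s$ contains an $r$-cycle $\tau$. The element $(\gamma,1,\dots,1)\tau$ has $r$-th power $z$, and hence $m$-th power $w$. So $f(1)>0$.

Now fix any $\tau\in P_s$. Since $\tau^m=1$, the map $T_\tau(v)=(v\tau)^m$ is an endomorphism of the abelian group $C_m^{\,r}$. Its fibre over $w^{r/p}$ is therefore no larger than its kernel. For $\tau=1$ the endomorphism is trivial, so that fibre is empty. Summing over $\tau$ gives $f(0)>f(r/p)$.

**Step 3: an irrational value.** Let $g=(w,1,\dots,1)\in D^p\subseteq K$. By Lemma 4.1(a), $C_K(g)=D^p\langle y\rangle$. Its elements can be written uniquely as
$$a=(a_1,\dots,a_p)\,y^{-i},\qquad 0\le i<r.$$
Let $\zeta=\exp(2\pi\sqrt{-1}/r)$. Then $\lambda(a)=\zeta^i$ defines a linear character of $C_K(g)$.

Since $y^m=(w,\dots,w)$, the equation $a^m=g$ says that $a_1^m=w^{i+1}$ and $a_k^m=w^i$ for $k\ge2$. Hence
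$$\varphi_m(g,\lambda)=\sum_{i\in\mathbb Z/r}\zeta^i\,f(i+1)\,f(i)^{p-1}.$$

Put $F(i)=f(i)-f(1)$ and $F^*(i)=f(i)^{p-1}-f(1)^{p-1}$. Both vanish unless $p\mid i$, so $F(i+1)F^*(i)=0$ for all $i$. Thus
$$f(i+1)f(i)^{p-1}=f(1)^p+f(1)F^*(i)+f(1)^{p-1}F(i+1).$$

If a function $h$ on $\mathbb Z/r$ depends only on $\gcd(i,r)$, then $\sum_i\zeta^ih(i)=h(0)-h(r/p)$. This is because the primitive $p^k$-th roots of unity sum to $1$, $-1$ and $0$ for $k=0$, $k=1$ and $k\ge2$ respectively. Therefore $\varphi_m(g,\lambda)=U+V\zeta^{-1}$, where
$$U=f(1)\big(f(0)^{p-1}-f(r/p)^{p-1}\big),\qquad V=f(1)^{p-1}\big(f(0)-f(r/p)\big).$$
By (6), $U$ and $V$ are positive integers. Since $r\notin\{1,2,3,4,6\}$, the number
$$|\varphi_m(g,\lambda)|^2=U^2+V^2+2UV\cos(2\pi/r)$$
is irrational. By (F5), $K$ is not $FSZ_m$. So $P_{j+2s+1}$ is not $FSZ_m^+$.

**Step 4: larger degrees.** Suppose $C_{P_k}(d)$ is not $FSZ_m$. Then $d\ne1$, because $P_k$ is FSZ. The centralizer of $(d,1,\dots,1)$ in $P_{k+1}$ is $C_{P_k}(d)\times P_k^{p-1}$, which is not $FSZ_m$ by (F3). Thus $P_k$ is not $FSZ_m^+$ for any $k\ge j+2s+1$.

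If $N\ge p^{j+2s+1}$, then one of these groups is a direct factor of $P$, and (F3) completes the proof. ∎

### 5.2. Proof of Theorem B(3)

Let $p\ge5$. If $N\ge p^4$, apply part 2 with $j=s=1$. For $N<p^4$, it suffices by (F3) to show that $P_1$, $P_2$ and $P_3$ are FSZ⁺.

The group $P_1$ is abelian. By Lemma 4.1, each centralizer in $P_2$ is abelian or equal to $P_2$, and hence coherent. By Theorem 4.2, the centralizers of types (a) and (b) in $P_3$ are then coherent too.

A centralizer of type (c) in $P_3$ has the form $L=C_{P_2}(d)[d^{1/p}]$. Let $y$ be the adjoined root. There are three cases.

* If $d\notin Z(P_2)$, then $L$ is abelian.
* If $d=1$, then $L\cong P_2\times C_p$ is coherent.
* Otherwise $d$ generates $Z(P_2)$, the diagonal subgroup of order $p$. This subgroup contains every $p$-th power in $P_2$. So every $p$-th power in $L$ lies in $\langle y^p\rangle$, and $L$ has exponent $p^2$. Lemma 2.1, with $w$ a power of the central element $y$, shows that $L$ is $FSZ_p$. All other $m$ follow from (F2) and (F6).

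Thus every centralizer in $P_3$ is FSZ. ∎

## 6. Proof of Theorem C

If $m\in\{1,2,3,4,6\}$, then every group is $FSZ_m^+$ by (F2).

If $m=12$, the group $G(12)$ of Theorem 3.4 is FSZ but not $FSZ_{12}^+$.

In every other case $m\nmid12$. So for some prime $p$, the $p$-part $p^j$ of $m$ is at least $5$. This means that $j\ge s$ in the notation of Theorem B. By that theorem, $P_{j+2s+1}$ is FSZ but not $FSZ^+_{p^j}$. By (F6), it is not $FSZ_m^+$. ∎

## References

[IMM] M. Iovanov, G. Mason and S. Montgomery, *FSZ-groups and Frobenius–Schur indicators of quantum doubles*, Math. Res. Lett. 21 (2014); arXiv:1208.4153.

[K1] M. Keilberg, *Examples of non-FSZ p-groups for primes greater than three*, Proc. Amer. Math. Soc. 146 (2018), 85–92.

[K2] M. Keilberg, *Some behaviors of FSZ groups under central products, central quotients, and regular wreath products*, arXiv:1704.05196.

[K3] M. Keilberg, *A family of non-FSZ finite symplectic groups*, arXiv:1901.11320.

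[S] P. Schauenburg, *Higher Frobenius–Schur indicators for Drinfeld doubles of finite groups through characters of centralizers*, arXiv:1604.02378.
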